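\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}

\title{Multiple list coloring of graphs with no $K_t$ minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Steiner asked whether graphs with no $K_t$ minor are $2t$-choosable. We settle the $m$-fold version of this question for all large $m$: once $m$ exceeds a bound depending only on $t$, every such graph is $((2t-1)m,m)$-choosable. The factor $2$ is best possible. The result also holds for online list coloring, and in the presence of precolored cliques that are far apart. On the way, we strengthen the fractional coloring theorem of Reed and Seymour. If $Z$ is a clique in a graph $G$ with no $K_t$ minor, then $G-Z$ has a random independent set that contains each vertex with $k$ neighbors in $Z$ with probability at least $1/(2t-2-k)$.
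\end{abstract}

\section{Multiple list colorings and clique minors}

Let $L$ assign a list of colors to each vertex of a graph $G$. An \emph{$m$-fold $L$-coloring} gives each vertex $v$ a set of $m$ colors from $L(v)$, so that adjacent vertices get disjoint sets. The graph is \emph{$(a,m)$-choosable} if it has such a coloring whenever all lists have size at least $a$. For $m=1$ this is the usual $a$-choosability.

In the online version, sets $S_1,S_2,\ldots\subseteq V(G)$ are presented one at a time. We must answer $S_j$ with an independent set $I_j\subseteq S_j$ before seeing $S_{j+1}$. The graph is \emph{$(a,m)$-paintable} if we can ensure that by the time a vertex has been presented $a$ times, it belongs to at least $m$ answers. Presenting, for each color, the vertices whose lists contain it shows that $(a,m)$-paintable graphs are $(a,m)$-choosable.

Graphs with no $K_t$ minor are $O(t\sqrt{\log t})$-degenerate~\cite{kos,tho}, so the greedy algorithm succeeds with $a=O(mt\sqrt{\log t})$. For $m=1$, much more has recently become known. Norin and Steiner~\cite{ns} proved that these graphs are $O(t)$-colorable, and the constant has been lowered to $30$ in~\cite{thirty}. They are also $O(t)$-choosable~\cite{oai,guxu}. None of these bounds matches the construction of Steiner~\cite{ste}, which needs lists of size $(2-o(1))t$. Steiner asked whether lists of size $2t$ always suffice.

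The same factor appears in the theorem of Reed and Seymour~\cite{rs} that graphs with no $K_t$ minor have fractional chromatic number at most $2t-2$. As noted by Gu, Jiang, Wood and Zhu~\cite{gjwz}, a theorem of Alon, Tuza and Voigt~\cite{atv} then shows that each such graph is $(2tm,m)$-choosable for some $m$ \emph{depending on the graph}. They also extended Steiner's construction, showing that no fixed $m$ allows a ratio below $(2-o(1))t$. This leaves the following problem. Steiner's question is whether one can take $m=1$ in it.

\begin{problem}\label{prob}
Given $t$, is there an integer $m\ge 1$ such that every graph with no $K_t$ minor is $(2tm,m)$-choosable?
\end{problem}

Asking for one $m$ for a whole class can change the ratio. Planar graphs are $4$-colorable, but Zhu~\cite{zhu} showed that for every $m$, some planar graph is not $(4m,m)$-choosable, and Chappell~\cite{cha} excluded every ratio below $22/5$. Moreover, a $k$-choosable graph need not be $(km,m)$-choosable~\cite{dhs}. We show that the answer to Problem~\ref{prob} is nevertheless positive.

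\begin{theorem}\label{thm-main}
For every $t\ge 4$ and $\eps>0$ there is an integer $m_0$ with the following property. If $m\ge m_0$ and $a\ge (2t-2+\eps)m$, then every graph with no $K_t$ minor is $(a,m)$-paintable, and hence $(a,m)$-choosable.
\end{theorem}

Thus, for $m$ large in terms of $t$, the least list size that works for all graphs with no $K_t$ minor is $(2+o(1))tm$ as $t\to\infty$, both offline and online. Our $m_0$ is very large, and we do not resolve the case $m=1$.

The proof also accommodates precolored vertices. Call a set $P\subseteq V(G)$ \emph{$D$-sparse} if any two of its vertices are adjacent or at distance greater than $D$. For $D\ge 2$, this means that $P$ is a union of cliques that are pairwise at distance greater than $D$.

\begin{theorem}\label{thm-pre}
For every $t\ge 4$ and $\eps>0$ there are integers $D$ and $m_0$ with the following property. Let $m\ge m_0$, let $G$ have no $K_t$ minor, and let $P\subseteq V(G)$ be $D$-sparse. If $|L(v)|\ge (2t-2+\eps)m$ for all $v\notin P$, then every $m$-fold $L$-coloring of $G[P]$ extends to an $m$-fold $L$-coloring of $G$.
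\end{theorem}

This is an analogue of the theorem of Dvo\v{r}\'ak, Lidick\'y, Mohar and Postle~\cite{dlmp} on $5$-list-coloring planar graphs with distant precolored vertices. They show that the effect of a precolored subgraph is confined to a part of the graph of bounded size. They use this to reduce their problem to a single precolored vertex, which they treat separately. Their size bounds rely on planarity. Our problem reduces to a single precolored clique, and this case is handled by the following lemma. Throughout, cliques may be empty.

\begin{lemma}\label{lem-local}
Let $t\ge 4$, let $G$ have no $K_t$ minor, and let $Z$ be a clique in $G$. For $v\notin Z$, let $k(v)$ be the number of neighbors of $v$ in $Z$. Then there is a random independent set $I$ of $G-Z$ such that
$$\Pr[v\in I]\ge \frac{1}{2t-2-k(v)}\qquad\text{for every } v\in V(G)\setminus Z.$$
\end{lemma}

The case $Z=\emptyset$ is the theorem of Reed and Seymour. In general, the gain in probability exactly compensates $v$ for the $k(v)m$ colors that it may lose to $Z$. Without this gain, our reduction would only give the ratio $3t-4+\eps$.

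Section~\ref{sec-pieces} builds a graph with no $K_t$ minor from pieces of bounded size. Section~\ref{sec-rs} gives a rooted form of the Reed--Seymour argument. Section~\ref{sec-reduce} reduces both theorems to Lemma~\ref{lem-local}, and Section~\ref{sec-two} proves that lemma and recalls the matching lower bound.

\section{Pieces of bounded size}\label{sec-pieces}

Let $\prec$ be a linear ordering of $V(G)$. Let $W_\ell(v)$ be the set of vertices $y$ for which $G$ has a path of length at most $\ell$ from $v$ to $y$ whose least vertex is $y$. Allowing walks instead of paths gives the same set. Note that $v$ is the greatest element of $W_\ell(v)$. We use two known results.

\begin{theorem}[van den Heuvel et al.~\cite{wcol}]\label{thm-wcol}
Let $t\ge 4$ and $\ell\ge 1$. Every graph with no $K_t$ minor has an ordering in which each vertex $v$ satisfies $|W_\ell(v)|\le \binom{\ell+t-2}{t-2}(t-3)(2\ell+1)$.
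\end{theorem}

\begin{theorem}[Erd\H{o}s and Rado~\cite{er}]\label{thm-sun}
Among more than $w!K^w$ distinct sets of size at most $w$, there are $K+1$ sets whose pairwise intersections are all equal.
\end{theorem}

For integers $t\ge 4$ and $R\ge 1$, put
\begin{equation}\label{eq-const}
\begin{gathered}
w=\binom{10R+t-2}{t-2}(t-3)(20R+1)+t-1,\\
K=\binom{w}{2}+1,\qquad N=w!K^w,\qquad h=w^{t-1}.
\end{gathered}
\end{equation}
The size of $N$ will not matter. What matters is that for fixed $t$, the number $h$ is a polynomial in $R$.

For disjoint sets $U,Z\subseteq V(G)$, let $G\langle U,Z\rangle$ be obtained from $G[U\cup Z]$ by adding the edges needed to make $Z$ a clique.

\begin{lemma}\label{lem-pieces}
Let $t\ge 4$ and $R\ge 1$. Let $G$ have no $K_t$ minor and let $P\subseteq V(G)$ be $20R$-sparse. Then there are a partition $Q_1,\ldots,Q_n$ of $V(G)\setminus P$ and sets $Z_i\subseteq P\cup Q_1\cup\dots\cup Q_{i-1}$ with the following properties. Let $G_i=G[P\cup Q_1\cup\dots\cup Q_i]$, and let $U_i$ be the set of vertices at distance at most $R$ from $Q_i$ in $G_i-Z_i$. Then
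\begin{itemize}
\item[\rm(a)] $U_i\cap P=\emptyset$ and $|U_i|\le N$ for each $i$,
\item[\rm(b)] $G\langle U_i,Z_i\rangle$ is a minor of $G$ for each $i$, and
\item[\rm(c)] each vertex lies in $U_i$ for at most $h$ indices $i$.
\end{itemize}
\end{lemma}

The proof combines familiar devices from the theory of sparse graphs: sunflowers of the sets $W_\ell(v)$, grouping vertices by the least vertex of a ball around them as in~\cite{gks}, and contracting disjoint sets to edges as in~\cite{ekkos}.

\begin{proof}
Take the ordering from Theorem~\ref{thm-wcol} with $\ell=10R$ and move $P$ to its beginning. This adds only vertices of $P$ to any set $W_{10R}(v)$. The vertices of $P$ within distance $10R$ of $v$ are pairwise adjacent, so there are at most $t-1$ of them. Hence the new ordering $\prec$ satisfies $|W_{10R}(v)|\le w$ for all $v$.

For $v\notin Z$, let $B_Z(v,j)$ be the set of vertices at distance at most $j$ from $v$ in $G-Z$.

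\begin{claim}\label{cl-ball}
For every nonempty $X\subseteq V(G)\setminus P$ there are $v\in X$ and $Z\subseteq V(G)\setminus\{v\}$ such that $B=B_Z(v,3R)$ satisfies the following:
\begin{itemize}
\item[\rm(i)] $B\cap P=\emptyset$, and each vertex of $Z$ has a neighbor in $B$ and precedes all vertices of $B$;
\item[\rm(ii)] $G\langle B,Z\rangle$ is a minor of $G$;
\item[\rm(iii)] $|B\cap X|\le N$.
\end{itemize}
\end{claim}

\begin{proof}
Let $G^x$ be the subgraph induced by the vertices greater than $x$. Call a vertex $x\notin P$ \emph{branching} if there are $v_1,\ldots,v_K\in X\cap V(G^x)$ such that $x\in W_{6R}(v_j)$ for each $j$, and the balls of radius $3R$ around $v_1,\ldots,v_K$ in $G^x$ are pairwise disjoint.

We will choose a subgraph $G'$ of $G-P$, induced by a final segment of $\prec$ and containing no branching vertex, and a vertex $v\in X\cap V(G')$. We then let $B$ be the ball of radius $3R$ around $v$ in $G'$, and let $Z$ consist of the vertices outside $G'$ that have a neighbor in $B$. A path of length at most $3R$ from $v$ can leave $G'$ only by entering $Z$. Hence $B=B_Z(v,3R)$, and (i) holds.

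If no vertex is branching, let $G'=G-P$ and choose $v\in X$ arbitrarily. Then $Z\subseteq P$, and the vertices of $Z$ are pairwise at distance at most $6R+2\le 20R$. So $Z$ is a clique and (ii) holds.

Otherwise, let $x$ be the greatest branching vertex and let $G'=G^x$. Let $v_1,\ldots,v_K$ witness that $x$ is branching, and let $B_1,\ldots,B_K$ be their balls. Let $Z'_j$ be the set of vertices outside $G'$ with a neighbor in $B_j$. For $z\in Z'_j$, there is a walk of length at most $6R+3R+1\le 10R$ from $x$ through $v_j$ to $z$ whose least vertex is $z$. Thus $Z'_j\subseteq W_{10R}(x)$.

For $j=1,\ldots,K$ in turn, assign to $j$ a two-element subset of $Z'_j$ that has not been assigned before, if there is one. As $K>\binom w2$, some index $j$ receives nothing. We take $v=v_j$, so that $B=B_j$ and $Z=Z'_j$. Each pair of vertices of $Z$ was assigned to its own index $j'<j$, and contracting $B_{j'}$ onto one vertex of the pair makes the pair adjacent. These balls are disjoint from each other and from $B\cup Z$, so (ii) holds.

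In both cases, suppose that $|B\cap X|>N$. For $u\in B\cap X$, let $W'(u)=W_{6R}(u)\cap V(G')$. These sets have size at most $w$, they have distinct greatest elements, and they all contain the least vertex of $B$. By Theorem~\ref{thm-sun}, there are $u_0,\ldots,u_K\in B\cap X$ and a nonempty set $C$ with $W'(u_i)\cap W'(u_j)=C$ whenever $i\ne j$. Let $x'$ be the greatest element of $C$. We have $x'\preceq u_i$ for all $i$, so we can assume that $x'\prec u_1,\ldots,u_K$.

Since $x'\in V(G')$, it is not branching. Therefore, for some $1\le i<j\le K$, a path of length at most $6R$ joins $u_i$ to $u_j$ in $G^{x'}$. The least vertex of this path belongs to $W'(u_i)\cap W'(u_j)=C$ and is greater than $x'$. This contradiction proves (iii).
\end{proof}

A \emph{label} is a pair $(y,Z)$ with $y\in V(G)$, $Z\subseteq W_{10R}(y)\setminus\{y\}$ and $|Z|\le t-2$. For a label, define
\begin{align*}
Q(y,Z)&=\{v\in V(G)\setminus Z: y\text{ is the least vertex of }B_Z(v,R)\},\\
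U(y,Z)&=\bigcup_{v\in Q(y,Z)}B_Z(v,R).
\end{align*}
If $u\in U(y,Z)$, then $y\in W_{2R}(u)$. For a given $u$, this leaves at most $w$ choices for $y$, and then at most $w^{t-2}$ choices for $Z$. So each vertex lies in $U(y,Z)$ for at most $h$ labels.

We construct the sets $Q_i$ in reverse order, starting with $X=V(G)\setminus P$. While $X\ne\emptyset$, take $v$, $Z$ and $B$ from Claim~\ref{cl-ball}, and let $y$ be the least vertex of $B_Z(v,R)$. Contracting $B$ in $G\langle B,Z\rangle$ gives a clique of size $|Z|+1$, so $|Z|\le t-2$. By (i), we have $Z\subseteq W_{4R+1}(y)\setminus\{y\}$. Hence $(y,Z)$ is a label. Moreover, $v\in Q(y,Z)$ and
$$U(y,Z)\subseteq B_Z(y,2R)\subseteq B.$$
We let the next piece be $Q_i=Q(y,Z)\cap X$, put $Z_i=Z\cap (P\cup X)$, and delete $Q_i$ from $X$.

For the set $X$ before this deletion, $G_i=G[P\cup X]$, and $G_i-Z_i$ is a subgraph of $G-Z$. It follows that $U_i\subseteq U(y,Z)\cap (P\cup X)\subseteq B\cap X$, which gives (a) and (b). After the deletion, $X$ is disjoint from $Q(y,Z)$. Thus no label is used twice, and (c) follows.
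\end{proof}

\section{Extending a coloring of a clique}\label{sec-rs}

Reed and Seymour~\cite{rs} showed that in a vertex-weighted graph with no $K_t$ minor, half of the weight can be colored with $t-1$ colors. We need the colored set to contain a prescribed clique. Their argument gives this when it is started from that clique. Both proofs in this section are essentially theirs, and we include them to verify the rooted statement.

Let $A_1,\ldots,A_k$ be sets of vertices of a graph. A \emph{link} is an induced path that, for some $i$ and $j$, meets $A_i$ exactly in its first vertex and $A_j$ exactly in its last vertex.

\begin{lemma}\label{lem-parity}
Let $H$ be a connected graph and let $A_1,\ldots,A_k$ be nonempty subsets of $V(H)$, where $k\ge 0$. If every link has an odd number of vertices, then $H$ has a nonempty connected bipartite induced subgraph meeting each $A_i$.
\end{lemma}

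\begin{proof}
Let $F$ be a minimal nonempty connected induced subgraph meeting each $A_i$. It suffices to show that every $2$-connected block $C$ of $F$ is bipartite. For $v\in V(C)$, let $F_v$ be the component of $F-E(C)$ containing $v$. The graph $F-V(F_v)$ is nonempty and connected, so it misses some set $A_{i(v)}$. Let $P_v$ be a shortest path in $F_v$ from $v$ to $A_{i(v)}$.

If $uv\in E(C)$, then $uv$ is the only edge between $F_u$ and $F_v$. Hence $P_u$, $uv$ and $P_v$ together form a link. Therefore the parity of $|V(P_v)|$ properly $2$-colors $C$.
\end{proof}

\begin{lemma}\label{lem-half}
Let $G$ have no $K_t$ minor and let $Z$ be a clique in $G$. There is a random set $Y$ with $Z\subseteq Y\subseteq V(G)$ such that $G[Y]$ is always $(t-1)$-colorable and $\Pr[v\in Y]\ge 1/2$ for every vertex $v$.
\end{lemma}

\begin{proof}
Let $\omega$ be a nonnegative weight function on $V(G)$ that vanishes on $Z$. By the minimax theorem, it suffices to find, for each such $\omega$, one set $Y\supseteq Z$ such that $G[Y]$ is $(t-1)$-colorable and $\omega(Y)\ge\omega(V(G))/2$.

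Two disjoint sets of vertices \emph{touch} if an edge joins them. Consider systems of disjoint nonempty sets $X_1,\ldots,X_p$ inducing connected subgraphs, with independent subsets $Y_i\subseteq X_i$ and colors $\gamma_i\in\{1,\ldots,t-1\}$, such that
\begin{itemize}
\item sets $X_i$ and $X_j$ that touch have different colors,
\item for each component $H$ of $G-\bigcup X_i$, the sets $X_i$ that touch $V(H)$ pairwise touch, and
\item $Z\subseteq\bigcup Y_i$ and $\omega(\bigcup Y_i)\ge\omega(\bigcup X_i)/2$.
\end{itemize}
The singletons of $Z$ form such a system. Choose one with $\bigcup X_i$ maximal. If $\bigcup X_i=V(G)$, then $Y=\bigcup Y_i$ is as required. Otherwise, let $H$ be a component of $G-\bigcup X_i$, and let $X_1,\ldots,X_k$ be the sets that touch it. As $G$ has no $K_t$ minor, $k\le t-2$. Let $A_i$ be the set of vertices of $H$ with a neighbor in $X_i$.

Suppose that $H$ has a link $v_1\ldots v_{2s}$ from $A_i$ to $A_j$. Reversing it if necessary, we can assume that $v_2,v_4,\ldots,v_{2s}$ carry at least half of its weight. These vertices are pairwise nonadjacent and have no neighbor in $X_i$. Add them to $Y_i$, and add the whole link to $X_i$. Since $X_1,\ldots,X_k$ already touch pairwise, no new touching pair arises, and the three conditions are preserved. This contradicts maximality.

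Hence Lemma~\ref{lem-parity} gives a nonempty set $X_{p+1}\subseteq V(H)$ that induces a connected bipartite subgraph and touches $X_1,\ldots,X_k$. Let $Y_{p+1}$ be its heavier side, and choose $\gamma_{p+1}\notin\{\gamma_1,\ldots,\gamma_k\}$. The three conditions are again preserved, which contradicts maximality.
\end{proof}

\section{Reducing to one precolored clique}\label{sec-reduce}

We will add the pieces of Lemma~\ref{lem-pieces} one by one. When adding $Q_i$, we recolor its surroundings using Lemma~\ref{lem-local}, treating $Z_i$ as precolored. Each color switches from its new class to its old class at a random distance from $Q_i$. This distance has a truncated geometric distribution, as in the decompositions of Linial and Saks~\cite{ls}. On average, only the vertices at distance exactly $R$ lose colors, and their loss is exponentially small in $R$. By Lemma~\ref{lem-pieces}(c), a vertex suffers this loss only polynomially many times.

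To make the random choices online, we follow Gutowski~\cite{gut}: we sort the rounds into finitely many types and use a balanced schedule for each type.

\begin{lemma}\label{lem-sched}
Let $\pi$ be a probability distribution on a finite set $\Omega$. There is an infinite sequence of elements of $\Omega$ such that for all $j\ge 0$ and $F\subseteq\Omega$, at least $j\pi(F)-|\Omega|$ of its first $j$ terms lie in $F$.
\end{lemma}

\begin{proof}
After $j$ terms have been chosen, some $x\in\Omega$ has occurred at most $j\pi(x)$ times. Choose it next. Then each $x$ occurs at most $j\pi(x)+1$ times among the first $j$ terms, for every $j$. Now sum this bound over $x\notin F$.
\end{proof}

The next lemma contains both of our theorems.

\begin{lemma}\label{lem-reduce}
Let $t\ge 4$ and $\eps>0$, and assume Lemma~\ref{lem-local}. There are integers $D$ and $m_0$ such that the following holds for all $m\ge m_0$. Let $G$ have no $K_t$ minor and let $P\subseteq V(G)$ be $D$-sparse. Suppose that sets $S_1,S_2,\ldots\subseteq V(G)$ are presented one at a time, that each set $S_j\cap P$ is independent, and that each vertex of $P$ is presented at most $m$ times.

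Then we can answer online with independent sets $I_j$ such that $S_j\cap P\subseteq I_j\subseteq S_j$ and the following is true after every round: each vertex that has been presented at least $(2t-2+\eps)m$ times belongs to at least $m$ answers.
\end{lemma}

\begin{proof}
Put $r=2t-2$. Choose $\delta>0$ with $(1+\delta)^2r\le r+\eps$, and put $\lambda=1/(1+\delta)$. Since the number $h$ in~\eqref{eq-const} is a polynomial in $R$, we can choose $R\ge 2$ so that
\begin{equation}\label{eq-R}
(1+\delta)h\lambda^{R-1}\le\delta/2.
\end{equation}
With $N$ as in~\eqref{eq-const}, let
$$D=20R,\qquad E=R\,8^N,\qquad m_0=\lceil 2(hE+1)/\delta\rceil.$$
Given $m\ge m_0$, put $M=\lfloor(1+\delta)m\rfloor$.

Let $Q_i$, $Z_i$, $G_i$ and $U_i$, for $1\le i\le n$, be given by Lemma~\ref{lem-pieces}, and let $G_0=G[P]$. For $u\in V(G_i)$, let $d_i(u)$ be the distance from $u$ to $Q_i$ in $G_i-Z_i$. We set $d_i(u)=\infty$ if $u\in Z_i$ or if there is no such path. Thus $u\in U_i$ if and only if $d_i(u)\le R$.

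For $u\in U_i$, let $k_i(u)$ be the number of neighbors of $u$ in $Z_i$. The graph $G\langle U_i,Z_i\rangle$ has no $K_t$ minor. So Lemma~\ref{lem-local} gives a random independent set $I$ of $G[U_i]$ with $\Pr[u\in I]\ge 1/(r-k_i(u))$ for all $u\in U_i$. Independently of $I$, choose $T\in\{1,\ldots,R\}$ so that
$$\Pr[T>j]=\lambda^j\qquad\text{for }0\le j\le R-1.$$
The pair $(T,I)$ takes at most $R\,2^N$ values. Let $\sigma_i$ be the sequence that Lemma~\ref{lem-sched} provides for its distribution.

We now describe the answer to a presented set $S$. We compute sets $J_i\subseteq S\cap V(G_i)$ for $i=0,\ldots,n$, and answer with $J_n$. Let $J_0=S\cap P$. At stage $i\ge 1$, let $A_i$ be the set of vertices of $S\cap U_i$ with no neighbor in $J_{i-1}\cap Z_i$. The \emph{$i$-type} of the current round is the pair $(A_i,J_{i-1}\cap U_i)$. There are at most $4^N$ possible $i$-types. If the current round is the $j$-th one of its $i$-type, let $(T,I)$ be the $j$-th term of $\sigma_i$, and put
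\begin{equation}\label{eq-step}
J'_i=\{u\in J_{i-1}:d_i(u)>T\}\cup\{u\in A_i\cap I:d_i(u)<T\}.
\end{equation}
Finally, obtain $J_i$ from $J'_i$ by deleting each vertex of $U_i$ that has already belonged to $J_i$ in $M$ earlier rounds.

Since $T\le R$, the sets $J_i$ and $J_{i-1}$ agree outside $U_i$. In particular, $S\cap P\subseteq J_n\subseteq S$.

\begin{claim}\label{cl-ind}
Each set $J_i$ is independent.
\end{claim}

\begin{proof}
This holds for $i=0$. By induction, both sets in the union~\eqref{eq-step} are independent. Suppose that a vertex $u$ of the first is adjacent to a vertex $v$ of the second. Then $d_i(u)\ge d_i(v)+2$, which forces $u\in Z_i$. But then $u\in J_{i-1}\cap Z_i$, contrary to $v\in A_i$.
\end{proof}

Stop after any round, and let $c_i(u)$ be the number of rounds so far in which $u\in J_i$. We have $c_i(u)\le M$ for all $i$ and $u$. Indeed, $c_0(u)\le m\le M$, the deletion rule enforces the bound on $U_i$, and $c_i(u)=c_{i-1}(u)$ outside $U_i$. Fix a vertex $u$ that has been presented at least $(r+\eps)m$ times. Necessarily $u\notin P$.

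\begin{claim}\label{cl-loss}
If $u\in Q_i$, then $c_i(u)\ge M-E$. If $u\in U_i\setminus Q_i$, then $c_i(u)\ge c_{i-1}(u)-\lambda^{R-1}M-E$.
\end{claim}

\begin{proof}
Write $d=d_i(u)$ and $k=k_i(u)$. Each neighbor of $u$ in $Z_i$ has belonged to $J_{i-1}$ at most $M$ times. Hence the number of rounds with $u\in A_i$ is at least
\begin{equation}\label{eq-avail}
(r+\eps)m-kM\ge(1+\delta)rM-kM\ge(1+\delta)(r-k)M.
\end{equation}
In a round of $i$-type $(A,J)$, whether $u\in J'_i$ depends only on $(T,I)$. For the random pair $(T,I)$, this event has probability at least
$$\mathbf{1}_{u\in J}\Pr[T<d]+\mathbf{1}_{u\in A}\frac{\Pr[T>d]}{r-k}.$$
Let $c'$ be the number of rounds with $u\in J'_i$, so that $c_i(u)=\min(M,c')$. Apply Lemma~\ref{lem-sched} to the rounds of each $i$-type and add the results. The errors total at most $4^N\cdot R\,2^N=E$. Using~\eqref{eq-avail}, we get
$$c'\ge c_{i-1}(u)\Pr[T<d]+(1+\delta)M\Pr[T>d]-E.$$
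If $d=0$, this gives $c'\ge M-E$. If $1\le d\le R-1$, it gives
$$c'\ge(1-\lambda^{d-1})c_{i-1}(u)+\lambda^{d-1}M-E\ge c_{i-1}(u)-E.$$
If $d=R$, it gives
$$c'\ge(1-\lambda^{R-1})c_{i-1}(u)-E\ge c_{i-1}(u)-\lambda^{R-1}M-E.$$
Each of the three final bounds is at most $M$, so it holds for $c_i(u)$ as well.
\end{proof}

The vertex $u$ lies in exactly one set $Q_i$, and it lies in $U_i$ for at most $h$ indices $i$. Its count is unchanged at all other stages. By Claim~\ref{cl-loss}, inequality~\eqref{eq-R} and the choice of $m_0$,
$$c_n(u)\ge M-h\lambda^{R-1}M-hE\ge(1+\delta)m-1-\frac{\delta m}{2}-hE\ge m.$$
Together with Claim~\ref{cl-ind}, this proves the lemma.
\end{proof}

\section{The factor two}\label{sec-two}

It remains to prove Lemma~\ref{lem-local}. Lemma~\ref{lem-half} may discard half of the graph, but it never discards a vertex $z$ of the clique. If we first contract an independent set of neighbors of $z$ into $z$, then these neighbors are also colored with certainty. We take such sets from the color classes of a previous coloring, and iterate.

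\begin{proof}[Proof of Lemma~\ref{lem-local}]
Put $q=t-1$, and note that $|Z|\le q$. Let $\mathcal Y$ be the family of all sets $Y\subseteq V(G)\setminus Z$ such that $G[Y]$ is $q$-colorable. For each $Y\in\mathcal Y$, fix a partition into independent sets $Y_1,\ldots,Y_q$, some of which may be empty. We define a Markov chain on $\mathcal Y$ as follows.

Given $Y$, choose an injection $f\colon Z\to\{1,\ldots,q\}$ uniformly at random. For $z\in Z$, let $F_z$ be the set of neighbors of $z$ in $Y_{f(z)}$, and let $F=\bigcup_{z\in Z}F_z$. The sets $F_z$ are independent and pairwise disjoint. For $v\in Y$ and a neighbor $z\in Z$ of $v$, we have $\Pr[v\in F_z]=1/q$. By disjointness,
\begin{equation}\label{eq-F}
\Pr[v\in F]=k(v)/q\qquad\text{for }v\in Y.
\end{equation}

Let $G'$ be obtained from $G$ by contracting each star $\{z\}\cup F_z$ to the vertex $z$. Then $G'$ has no $K_t$ minor, and $Z$ is a clique in $G'$. Let $Y'\supseteq Z$ be the random set that Lemma~\ref{lem-half} provides for $G'$. The next state of the chain is
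$$Y^+=F\cup(Y'\setminus Z).$$
To see that $Y^+\in\mathcal Y$, take a proper $q$-coloring of $G'[Y']$ and give all vertices of $F_z$ the color of $z$. Since each $F_z$ is independent, every edge of $G[Y^+]$ corresponds to an edge of $G'[Y']$. So this is a proper coloring of $G[Y^+]$.

Given $Y$ and $f$, a vertex $v\notin Z$ belongs to $Y^+$ with probability $1$ if $v\in F$, and with probability at least $1/2$ otherwise. Therefore, by~\eqref{eq-F},
$$\Pr[v\in Y^+\mid Y]\ge\frac12+\frac{k(v)}{2q}\,\mathbf{1}_{v\in Y}.$$
Every finite Markov chain has a stationary distribution. Choose $Y$ from one, and put $p(v)=\Pr[v\in Y]=\Pr[v\in Y^+]$. Then
$$p(v)\ge\frac12+\frac{k(v)}{2q}\,p(v),\qquad\text{that is,}\qquad p(v)\ge\frac{q}{2q-k(v)}.$$
Let $I=Y_j$ for a uniformly random $j\in\{1,\ldots,q\}$. We obtain $\Pr[v\in I]=p(v)/q\ge 1/(2t-2-k(v))$.
\end{proof}

The factor two cannot be improved for any $m$. This is due to Steiner~\cite{ste} for $m=1$ and to Gu, Jiang, Wood and Zhu~\cite{gjwz} in general. We recall their construction for completeness.

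\begin{theorem}[\cite{ste,gjwz}]\label{thm-lower}
Let $0<\eps<1$, and let $t$ be sufficiently large in terms of $\eps$. For every $m\ge 1$, some graph with no $K_t$ minor is not $(\lfloor(2-\eps)tm\rfloor,m)$-choosable.
\end{theorem}

\begin{proof}
Put $\eta=\eps/10$, $n=\lfloor t/(1+2\eta)\rfloor$ and $\ell=\lceil\eta n\rceil$. Let $H$ consist of disjoint cliques $A$ and $B$ of size $n$, with each edge between them omitted independently with probability $\eta$. By the Chernoff bound, with probability tending to $1$, each vertex of $B$ has at least $(1-2\eta)n$ neighbors in $A$.

Suppose that $H$ has a $K_t$ minor. At most $n$ branch sets meet $B$, so at least $2\eta n$ lie inside $A$. At least $\ell$ of these have size at most $1/\eta$. The same holds for $B$. There are at most $(\ell+1)^{2n}$ ways to choose $\ell$ disjoint sets of size at most $1/\eta$ in each of $A$ and $B$. For each choice, the probability that all $\ell^2$ pairs touch is at most $(1-\eta^{1/\eta^2})^{\ell^2}$. The product of these bounds tends to $0$. So we can fix $H$ with the stated degrees and with no $K_t$ minor.

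Give the vertices of $A$ a common list of $a=\lfloor(2-\eps)tm\rfloor$ colors, and let $C$ be a set of $nm-1$ further colors. Take one copy of $H$ for each $m$-fold coloring $\vf$ of $A$, and identify these copies along $A$. Gluing along a clique creates no $K_t$ minor. In the copy for $\vf$, the list of $b\in B$ consists of $C$ and the colors that $\vf$ uses on the neighbors of $b$ in $A$. Its size is at least $((2-2\eta)n-1)m$, which is at least $a$ for large $t$. An extension of $\vf$ would need $nm$ distinct colors of $C$ on this copy of $B$, so none exists.
\end{proof}

We can now deduce our two theorems.

\begin{proof}[Proof of Theorems~\ref{thm-main} and~\ref{thm-pre}]
Since Lemma~\ref{lem-local} holds, we can take $D$ and $m_0$ from Lemma~\ref{lem-reduce}. With $P=\emptyset$, that lemma says that $G$ is $(a,m)$-paintable whenever $a\ge(2t-2+\eps)m$. This is Theorem~\ref{thm-main}.

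For Theorem~\ref{thm-pre}, replace the list of each vertex of $P$ by its $m$ prescribed colors. For each color $c$ in turn, present the set of vertices whose lists contain $c$, and give $c$ to the vertices of the answer. The assumptions of Lemma~\ref{lem-reduce} hold because the precoloring is proper. Every vertex of $P$ receives its prescribed colors, and every other vertex receives at least $m$ colors from its list. Discarding surplus colors gives the required extension.
\end{proof}

\end{document}
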